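# Sharp transport bounds in the Poisson–Gaussian invariance principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milesis and Zheng proved that a normalized multiple Poisson integral of order $q$ is within Wasserstein distance $C_q\mathcal J^{1/6}$ of the Gaussian integral with the same kernel, where $\mathcal J$ is the fourth add-one energy. They left the optimal exponent open. We raise the exponent to $\frac14+\frac1{4q}$, and we prove the bounds $C_q\mathcal J^{1/4}$ in the $4$-Wasserstein distance and $C_q\mathcal J^{1/(4q)}$ in the Kolmogorov distance. The three bounds hold for all chaos expansions of order at most $q$, and each is optimal in that class. On the second chaos the optimal Wasserstein exponent is $3/8$. The results come from an invariance principle for multilinear polynomials in arbitrary independent variables with finite fourth moments. We also improve the Wasserstein rate for Gamma approximation on a Poisson chaos.

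## 1. Introduction

Let $\eta$ be a Poisson random measure with $\sigma$-finite control $\mu$, and let $B$ be an isonormal Gaussian process over $L^2(\mu)$. For symmetric kernels $f_k\in L^2(\mu^k)$ put
$$F=f_0+\sum_{k=1}^qI_k^\eta(f_k),\qquad G=f_0+\sum_{k=1}^qI_k^B(f_k).\tag{1}$$
We assume that each $I_k^\eta(f_k)$ is in $L^4$ and that $\sigma^2=\operatorname{Var}F=\operatorname{Var}G$ is positive. We call the pair *homogeneous* if only $f_q$ is nonzero. With $D_zF=F(\eta+\delta_z)-F(\eta)$, the fourth add-one energy is
$$\mathcal J=\mathcal J(F)=\int \mathbb E|D_zF|^4\,\mu(dz).$$
We write $W_p$ for the $p$-Wasserstein distance and $d_K$ for the Kolmogorov distance.

### Previous results

For homogeneous pairs, Milesis and Zheng [MZ, Theorem 1.5] proved
$$W_1(F,G)\le C_q(\sigma^2\mathcal J)^{1/6}.\tag{2}$$
They showed that for $q=2$ the exponent of $\mathcal J$ cannot exceed $3/8$ [MZ, Proposition 1.7]. To my knowledge, (2) is the best previous bound for $q\ge2$. For $q=1$ the exponent $1/2$ is classical [PSTU].

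The proof of (2) follows the Lindeberg method of Mossel, O'Donnell and Oleszkiewicz [MOO]; see also [NPR]. Consider a normalized multilinear polynomial of degree $q$ with maximal influence $\tau$, in variables with bounded third moments. That method gives $\tau^{1/6}$ in $W_1$ and $\tau^{1/(6q+2)}$ in $d_K$. The latter becomes $\tau^{1/(4q+1)}$ if third moments vanish and fourth moments are bounded [OD, Chapter 11]. For quadratic forms in i.i.d. variables, optimal Kolmogorov bounds are due to Götze and Tikhomirov [GT].

### New results

Throughout Sections 1–6, $q\ge2$, except in Theorem D.

**Theorem A.** For every pair (1),
$$W_4(F,G)\le C_q\,\mathcal J^{1/4},\qquad W_1(F,G)\le C_q\,\sigma^{-1/q}\mathcal J^{\frac14+\frac1{4q}},\qquad d_K(F,G)\le C_q\,\sigma^{-1/q}\mathcal J^{\frac1{4q}}.$$

Together with the trivial bound $W_1\le2\sigma$, this implies (2).

**Theorem B (sharpness).** For each of the following statements there is a family of pairs (1) satisfying it, with $\sigma=1$ and $\mathcal J\to0$.

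1. The pairs are homogeneous and $W_4\ge c_q\mathcal J^{1/4}$.
2. $W_1\ge c_q\mathcal J^{(1+\beta)/4}$ and $d_K\ge c_q\mathcal J^{\beta/4}$, with $\beta=1/q$.
3. The pairs are homogeneous and the bounds in 2 hold with $\beta=\min(1/2,2/q)$.

Thus all three bounds in Theorem A are optimal for every $q\ge2$. Among homogeneous pairs, the $W_4$ bound is optimal for every $q$, and all three bounds are optimal for $q=2$. For homogeneous pairs with $q\ge3$, I do not determine the optimal $W_1$ and $d_K$ exponents. The $W_1$ exponent then lies between $\frac14+\frac1{4q}$ and $\min(\frac38,\frac14+\frac1{2q})$.

Theorem A follows from a statement with no Poisson structure. Let $X_1,\dots,X_n$ be independent, with mean $0$, variance $1$ and $m_i=\mathbb EX_i^4<\infty$. Let $Y$ be an independent standard Gaussian vector in $\mathbb R^n$. For a multilinear polynomial $Q(x)=\sum_{|S|\le q}a_Sx_S$, where $x_S=\prod_{i\in S}x_i$, put
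$$\sigma^2=\sum_{S\ne\emptyset}a_S^2,\qquad \delta^4=\delta(Q)^4=\sum_{i=1}^n m_i\,\mathbb E\big[(\partial_iQ(X))^4\big].$$

**Theorem C.** If $\sigma>0$, the distances between $Q(X)$ and $Q(Y)$ satisfy
$$W_4\le C_q\delta,\qquad W_1\le C_q\,\delta\,(\delta/\sigma)^{1/q},\qquad d_K\le C_q(\delta/\sigma)^{1/q}.$$
The constants do not depend on the laws of the $X_i$.

If $\sigma=1$ and the $m_i$ are bounded, hypercontractivity gives $\delta^4\lesssim\tau$. Theorem C then gives $\tau^{1/4+1/(4q)}$ in $W_1$ and $\tau^{1/(4q)}$ in $d_K$, with no condition on third moments. We do not track the dependence on $q$, and we claim no improvement on [GT]. For linear $Q$, the $W_4$ bound is due to Sakhanenko (see [R]).

The last result concerns the other main bound of [MZ]. Let $Z_\nu=\chi^2_\nu-\nu$, where $\nu>0$ is real. For $F=I_q^\eta(f)\in L^4$ with $q\ge1$ and $\mathbb EF^2=2\nu$, put
$$\Delta=\mathbb EF^4-12\,\mathbb EF^3-12\nu^2+48\nu,\qquad j=\mathcal J(F)/q.$$
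Döbler and Peccati [DP2] proved a bound of order $|\Delta|^{1/2}+j^{1/2}$ for test functions with two bounded derivatives. Their regularity assumption was removed in [MZ, Theorem 1.1]. In $W_1$, those results give only $|\Delta|^{1/4}+j^{1/4}$.

**Theorem D.** If $j\le1$, then $W_1(F,Z_\nu)\le C_\nu\big(|\Delta|^{1/2}+\omega_\nu(j)\big)$, where
$$\omega_\nu(j)=\begin{cases}j^{1/2},&\nu>2,\\ (j\log(e/j))^{1/2},&\nu=2,\\ j^{(2+\nu)/(6+\nu)},&0<\nu<2.\end{cases}$$

### Method and conventions

We integrate the third-order Lindeberg term by parts and exploit cancellation between coordinates. A test function adapted to the optimal coupling then gives the $W_4$ bound, in the spirit of Rio's comparison of transport and ideal metrics [R].

For $W_1$, we first replace a small random set of coordinates by Gaussians. This costs half of the desired bound, by an induction in the style of Bolthausen [B]. The new Gaussian coordinates then smooth the test function while the other coordinates are replaced.

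In Sections 2–6, $C$ and $c$ depend only on $q$ unless indicated otherwise. We freely use the Gaussian Poincaré inequality and hypercontractivity, which makes all $L^p$ norms, $1\le p<\infty$, equivalent on Gaussian polynomials of bounded degree. We fix a smooth even probability density $\phi$ supported in $[-1,1]$ and put $\phi_r=r^{-1}\phi(\cdot/r)$.

## 2. Interpolation

A *hybrid* is a vector $Z$ in which each $Z_i$ equals $X_i$ or $Y_i$, according to independent, possibly deterministic, coin tosses. Let $Z^t$ be the hybrid that chooses each $Y_i$ with probability $t$. Put $\kappa_i=\mathbb EX_i^3$, so that $\kappa_i^2\le m_i$.

For $V$ multilinear of degree at most $q$ and $T\subset[n]$, hypercontractivity gives
$$\mathbb E\big[V(Y_T,X_{T^c})^4\mid X_{T^c}\big]\le9^q\,\mathbb E\big[V(X)^2\mid X_{T^c}\big]^2\le 9^q\,\mathbb E\big[V(X)^4\mid X_{T^c}\big],$$
as in [MZ, Lemma 5.2]. Hence every hybrid satisfies
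$$\sum_im_i\,\mathbb E(\partial_iQ(Z))^4\le9^q\delta^4.\tag{3}$$

**Lemma 1.** Let $Z$ be a hybrid. Let each $u_i$ be a product of two multilinear polynomials of degree at most $q$ in $(Z_k)_{k\ne i}$. Then
$$\mathbb E\Big(\sum_iZ_iu_i\Big)^2\le(2q+1)\sum_i\mathbb Eu_i^2.$$

*Proof.* Let $\mathbb E_k$ and $\operatorname{Var}_k$ refer to $Z_k$ alone, and put $b_{ik}=\mathbb E_k[Z_ku_i]$. For $i\ne k$,
$$\mathbb E[Z_iu_iZ_ku_k]=\mathbb E[b_{ik}b_{ki}]\le\tfrac12\mathbb E[b_{ik}^2+b_{ki}^2],$$
and $b_{ik}^2\le\operatorname{Var}_ku_i$. The Hoeffding decomposition of $u_i$ has order at most $2q$, so $\sum_k\mathbb E\operatorname{Var}_ku_i\le2q\,\mathbb Eu_i^2$. The diagonal terms contribute $\sum_i\mathbb Eu_i^2$. ∎

**Lemma 2.** Let $P$ be a multilinear polynomial with values in a finite-dimensional normed space. Let $\Psi$ be a $C^4$ function on that space with bounded derivatives of orders $1$ to $4$, and suppose $|D^4\Psi(p)[v,v,v,v]|\le M\|v\|^4$. With $V_i=\partial_iP(Z^t)$,
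$$\Big|\frac d{dt}\mathbb E\Psi(P(Z^t))\Big|\le\Big|\mathbb E\sum_i\kappa_iZ_i^t\,D^2\Psi(P(Z^t))[V_i,V_i]\Big|+M\sum_im_i\,\mathbb E\|V_i\|^4.$$

*Proof.* Write $P(Z^t)=U_i+Z_i^tV_i$, where $(U_i,V_i)$ does not involve coordinate $i$. Put $\psi_i(x)=\Psi(U_i+xV_i)$. The derivative equals $\sum_i\mathbb E[\psi_i(Y_i)-\psi_i(X_i)]$. Conditionally on $(U_i,V_i)$, Taylor's formula gives
$$\Big|\mathbb E[\psi_i(Y_i)-\psi_i(X_i)]+\frac{\kappa_i}6\psi_i'''(0)\Big|\le\frac{3+m_i}{24}M\|V_i\|^4,$$
$$\big|\mathbb E[Z_i^t\psi_i''(Z_i^t)]-\psi_i'''(0)\big|\le\tfrac12\mathbb E|Z_i^t|^3\,M\|V_i\|^4.$$
Now use $m_i\ge1$, $|\kappa_i|\,\mathbb E|Z_i^t|^3\le\sqrt3\,m_i$, and $\psi_i''(Z_i^t)=D^2\Psi(P(Z^t))[V_i,V_i]$. ∎

Put $F_t=Q(Z^t)$. Combine Lemma 2 with Cauchy–Schwarz, Lemma 1 for $u_i=\kappa_iV_i^2$, and (3). For $h:\mathbb R\to\mathbb R$ as in Lemma 2, we get
$$\Big|\frac d{dt}\mathbb Eh(F_t)\Big|\le C\delta^2\|h''(F_t)\|_2+C\delta^4\|h^{(4)}\|_\infty.\tag{4}$$

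## 3. The $W_4$ bound

Let $W=\sup_tW_4(F_t,F_1)$, which is finite. Fix $t_0$, and let $a,b:(0,1)\to\mathbb R$ be the quantile functions of $F_{t_0}$ and $F_1$. Define
$$\rho_+(x)=\sup_v\min\{x-b(v),a(v)-x\}_+,\qquad \rho_-(x)=\sup_v\min\{x-a(v),b(v)-x\}_+.$$
If $b(v)<b(v')<a(v)$, then $v<v'$, so $a(v)-b(v')\le a(v')-b(v')$. This and the symmetric argument show that $\rho_\pm(b(v'))\le|a(v')-b(v')|$. Hence $\rho_\pm$ are finite and $1$-Lipschitz, and
$$\|\rho_\pm(F_t)\|_4\le\|\rho_\pm(F_1)\|_4+W_4(F_t,F_1)\le2W\quad\text{for all }t.\tag{5}$$
By monotonicity of $a$ and $b$, an interval $(b(v),a(v))$ never meets an interval $(a(v'),b(v'))$. So $\rho_-$ vanishes on intervals of the first kind, and $\rho_+$ vanishes on those of the second kind.

For $N>1$ let
$$g_\pm(x)=\int_{1/N}^Nr^2\,(\mathbf 1_{\{\rho_\pm>2r\}}*\phi_r)(x)\,dr,$$
and choose $h$ with $h'=g_+-g_-$. Near $x$, the convolution equals $1$ if $r<\rho_\pm(x)/3$ and equals $0$ if $r>\rho_\pm(x)$. Its $k$th derivative is $O(r^{-k})$. Therefore, uniformly in $N$,
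$$|h''|\le C(\rho_+^2+\rho_-^2),\qquad|h^{(4)}|\le C.$$
Also, $g_\pm$ vanishes where $\rho_\pm$ does. As $N\to\infty$, it increases to a limit that is at least $\rho_\pm^3/81$.

Let $I_v$ be the open interval with endpoints $a(v)$ and $b(v)$. By the last observations, $h(a(v))-h(b(v))$ is nonnegative and increases with $N$ to a limit that is at least
$$\frac1{81}\int_{I_v}\operatorname{dist}(x,I_v^c)^3\,dx=\frac{|a(v)-b(v)|^4}{2592}.$$
Integrate over $v$ and use (4) and (5). This gives $W_4(F_{t_0},F_1)^4\le C(\delta^2W^2+\delta^4)$. Taking the supremum over $t_0$ gives $W\le C\delta$. In particular,
$$W_1(Q(X),Q(Y))\le W_4(Q(X),Q(Y))\le C_1\delta.\tag{6}$$

## 4. Gaussian polynomials with polynomial weights

For $w=1$, part (a) below is the Carbery–Wright inequality [CW] and part (b) is Kosov's theorem [Ko]. We need polynomial weights with no loss in the exponent. The proof uses Kane's rotation argument [Ka]; see also [KM, Lemma 4.3].

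**Lemma 3.** Let all polynomials be evaluated at a standard Gaussian vector $\gamma$ of any finite dimension. Let $w$ be a real polynomial of degree at most $D$. The constants below depend only on the degree bounds.

(a) If $f\ne0$ is a polynomial of degree at most $d$, $d\ge1$, with values in a Euclidean space, then
$$\mathbb E\big[|w|\,\mathbf 1_{\{|f|\le\lambda\}}\big]\le C(\lambda/\|f\|_2)^{1/d}\|w\|_2\qquad(\lambda>0).$$

(b) If $p$ is a real polynomial of degree at most $q$ with variance $v^2>0$, and $g\in C^1$ satisfies $|g|\le\varepsilon$ and $|g'|\le1$, then
$$|\mathbb E[g'(p)w]|\le C(\varepsilon/v)^{1/q}\|w\|_2.$$

*Proof.* Let $\gamma'$ be an independent copy of $\gamma$, and put $\gamma_\theta=\gamma\cos\theta+\gamma'\sin\theta$. For each $\theta$, the pair $(\gamma_\theta,\frac d{d\theta}\gamma_\theta)$ has the law of $(\gamma,\gamma')$. Since $w_\theta=w(\gamma_\theta)$ is a trigonometric polynomial of degree at most $D$,
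$$\mathbb E\sup_\theta|w_\theta|\le\sqrt{2D+1}\,\|w\|_2.\tag{7}$$

(a) Tensors carry the Hilbert–Schmidt norm. We first show that
$$\mathbb E\big[|w|\,\mathbf 1_{\{|f|<r|\nabla f|\}}\big]\le Cr\|w\|_2\qquad(r>0).\tag{8}$$
Let $\zeta$ be an independent standard Gaussian vector in the target space of $f$, and put $\varphi(\theta)=\langle f(\gamma_\theta),\zeta\rangle$. Given $\gamma$, the variable $\varphi(0)$ is centered with variance $|f|^2$, and $\varphi'(0)$ is a bilinear Gaussian form with variance $|\nabla f|^2$. On $\{|f|<r|\nabla f|\}$, the Paley–Zygmund and Chebyshev inequalities therefore give
$$\mathbb P\big(|\varphi(0)|<Cr|\varphi'(0)|\ \big|\ \gamma\big)\ge c.$$
A nonzero trigonometric polynomial of degree at most $d$ satisfies $|\varphi'/\varphi|\le d+\sum_k|e^{i\theta}-z_k|^{-1}$, with at most $2d$ complex numbers $z_k$. So $\{\theta\in[0,2\pi]:|\varphi|<Cr|\varphi'|\}$ has measure $O(r)$. Averaging over $\theta$ and using (7) proves (8).

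Now normalize $\|f\|_2=1$. Put $N_k=|\nabla^kf|$ and $n_k=\|N_k\|_2$. For $0\le k<d$ put $\xi_k=|\nabla^kf-\mathbb E\nabla^kf|/n_{k+1}$, with $\xi_k=0$ if $n_{k+1}=0$. The Poincaré inequality gives $\mathbb E\xi_k^2\le1$ and, pointwise,
$$n_k\le|\mathbb E\nabla^kf|+n_{k+1}\le N_k+(2+\xi_k^2)\,n_{k+1}.$$
Since $n_d=N_d$, iteration yields
$$1\le A\sum_{k=0}^dN_k,\qquad A=\prod_{k<d}(2+\xi_k^2).\tag{9}$$
Here $A\ge1$ is a polynomial of bounded degree, and $\|A^2w\|_2\le C\|w\|_2$.

For $l\ge0$ let $E_l=\{N_0\le\lambda,\ 2^l\le A<2^{l+1}\}$ and $r_l=(2^{l+2}(d+1)\lambda)^{1/d}$. Suppose $r_l\le1$. On $E_l$, some $k<d$ must satisfy $N_k<r_lN_{k+1}$. Otherwise every $N_k$ would be at most $r_l^{-d}\lambda$, contradicting (9). Apply (8) to each $\nabla^kf$ with weight $A^2w$. This gives
$$\mathbb E[|w|\mathbf 1_{E_l}]\le4^{-l}\,\mathbb E[|A^2w|\mathbf 1_{E_l}]\le C4^{-l}r_l\|w\|_2.$$
The same bound is trivial if $r_l>1$. Summing over $l$ proves (a).

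(b) We have $\|\nabla p\|_2\ge v$. By (a), the event $\{|\nabla p|\le\lambda\}$ contributes at most $C(\lambda/v)^{1/(q-1)}\|w\|_2$.

Put $p_\theta=p(\gamma_\theta)$. Given $\gamma$ with $\nabla p(\gamma)\ne0$, the event $|\langle\nabla p,\gamma'\rangle|>|\nabla p|$ has a fixed probability $c_0>0$. Hence
$$c_0\,\mathbb E\big[g'(p)w\mathbf 1_{\{|\nabla p|>\lambda\}}\big]=\frac1{2\pi}\mathbb E\int_Og'(p_\theta)w_\theta\,d\theta,$$
where $O=\{\theta\in[0,2\pi]:|p_\theta'|>|\nabla p(\gamma_\theta)|>\lambda\}$.

The set $O$ and the sign of $(w_\theta/p_\theta')'$ are determined by the signs of trigonometric polynomials of bounded degree. So $O$ splits into at most $C$ intervals on which $w_\theta/p_\theta'$ is monotone. On each interval, write the integrand as $(g(p_\theta))'\,w_\theta/p_\theta'$ and integrate by parts. The result is at most $4\varepsilon\lambda^{-1}\sup_\theta|w_\theta|$ in absolute value. By (7),
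$$|\mathbb E[g'(p)w]|\le C\big(\varepsilon/\lambda+(\lambda/v)^{1/(q-1)}\big)\|w\|_2.$$
Take $\lambda=v(\varepsilon/v)^{(q-1)/q}$. ∎

## 5. The $W_1$ and Kolmogorov bounds

Put $\alpha=1/q$. We prove by induction on $n$ that, for all $Q$ and $X$,
$$W_1(Q(X),Q(Y))\le K\delta\min\{1,(\delta/\sigma)^\alpha\}.\tag{10}$$
For constant $Q$ the right side is read as $0$. This covers $n=0$.

We will choose $s\in(0,1/10]$, then $\delta_0\in(0,1)$, and then $K$, all depending only on $q$. Constants written $C_s$ may depend on $s$. Those written $C$ do not. Neither kind depends on $K$.

Normalize $\sigma=1$. If $\delta>\delta_0$, then (10) follows from (6), provided $K\ge C_1\delta_0^{-\alpha}$. So assume $\delta\le\delta_0$.

### 5.1. Choosing a small set of coordinates

For $T\subset[n]$ and $1\le k\le q$ put
$$\sigma_k^2=\sum_{|S|=k}a_S^2,\qquad\tau_k^2=\sum_{|S|=k,\ S\subset T}a_S^2,\qquad\omega_k^2=\sum_{|S\cap T|=k,\ |S|>k}a_S^2.$$
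We claim that some $T\ne[n]$ satisfies, for all $k$:

- **(T1)** $\sum_{i\in T}m_i\mathbb E(\partial_iQ(X))^4\le10s\delta^4$;
- **(T2)** $\omega_k^2\le Cs^k\sum_{l>k}\sigma_l^2$;
- **(T3)** $\tau_k^2\ge s^k\sigma_k^2-C\delta^2$, and $\sum_{|S\cap T|=1}a_S^2\ge2^{1-q}s-C\delta^2$.

Indeed, include each $i$ in $T$ independently with probability $s$. Then $\mathbb P(T=[n])\le1/10$. By Markov's inequality, (T1) and (T2) each fail with probability at most $1/10$ for suitable $C$.

The random sums in (T3) have means $s^k\sigma_k^2$ and at least $2^{1-q}s$. Terms indexed by disjoint sets are independent, so each variance is at most
$$\sum_{S\cap S'\ne\emptyset}a_S^2a_{S'}^2\le\sum_i\big(\mathbb E(\partial_iQ(X))^2\big)^2\le\delta^4.$$
By Chebyshev's inequality, (T3) also fails with probability at most $1/10$. This proves the claim. Fix such a set $T$.

Write $\gamma=Y_T$. Let $\mathcal H\subset L^2(\gamma)$ be the space of multilinear polynomials in $\gamma$ of degree at most $q$. Put
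$$e_k=\tau_k^{-1}\sum_{|S|=k,\ S\subset T}a_S\gamma_S,\qquad \Pi p=(\langle p,e_k\rangle)_{k=1}^q\quad(p\in\mathcal H),$$
with $e_k=0$ if $\tau_k=0$. Bessel's inequality gives $\operatorname{Var}p\ge|\Pi p|^2$. For $z\in\mathbb R^{T^c}$ define
$$P(z)=Q(\cdot,z)\in\mathcal H,\qquad L(z)=\Pi P(z).$$

**Lemma 4.** For every hybrid $Z$ and every $u\ge\delta$,
$$\mathbb P(|L(Z_{T^c})|\le u)\le C(s^{-q/2}u)^{2/(q-1)}.$$

*Proof.* The coordinate $L_k$ has mean $\tau_k$. Applying Cauchy–Schwarz to its coefficients shows that its variance is at most $\omega_k^2$.

Define $r$ by $r^{q-1}=C_0s^{-q/2}u$, with $C_0=C_0(q)$ large. We may assume $r\le1$. Choose $k$ maximizing $\sigma_kr^{-k}$. Then $\sigma_l\le r\sigma_k$ for $l>k$, and
$$\sigma_k\ge r^{q-1}\max_l\sigma_l\ge q^{-1/2}r^{q-1}.$$
Thus $s^{k/2}\sigma_k\ge q^{-1/2}C_0u$. Since $u\ge\delta$ and $C_0$ is large, (T3) gives $\tau_k\ge\frac12s^{k/2}\sigma_k\ge2u$. By Chebyshev's inequality and (T2),
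$$\mathbb P(|L_k|\le u)\le4\omega_k^2/\tau_k^2\le Cr^2.\qquad∎$$

### 5.2. Replacing the coordinates in $T$

We show that, for suitable $s$ and $\delta_0$,
$$W_1\big(Q(X),Q(\gamma,X_{T^c})\big)\le\tfrac12K\delta^{1+\alpha}.\tag{11}$$
Condition on $X_{T^c}$. The restricted polynomial $Q(\cdot,X_{T^c})$ has fewer than $n$ variables. Let $\tilde\sigma$ and $\tilde\delta$ be its parameters, which are random. Then $\tilde\sigma\ge|L(X_{T^c})|$, and $\mathbb E\tilde\delta^4\le10s\delta^4$ by (T1). By the induction hypothesis, the left side of (11) is at most $K(\mathrm I+\mathrm{II})$, where
$$\mathrm I=\mathbb E[\tilde\delta;\ \tilde\sigma\le\delta],\qquad\mathrm{II}=\mathbb E[\tilde\delta^{1+\alpha}\tilde\sigma^{-\alpha};\ \tilde\sigma>\delta].$$
Hölder's inequality and Lemma 4 give
$$\mathrm I\le C_s\,\delta^{1+3/(2q-2)}.\tag{12}$$

To estimate II we need a second lower-tail bound for $\tilde\sigma$. Let $f(z)=(\partial_iQ(0,z))_{i\in T}$ be the vector of linear coefficients of $Q(\cdot,z)$. It has degree at most $q-1$, and $\tilde\sigma\ge|f(X_{T^c})|$. If $\delta_0$ is small in terms of $s$, then (T3) gives $\mathbb E|f(Y_{T^c})|^2\ge2^{-q}s$.

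For fixed $\gamma$, consider the multilinear polynomial $R_\gamma(z)=\langle\gamma,f(z)\rangle$. For $i\notin T$ we have $|\partial_if(X_{T^c})|^2\le\mathbb E[(\partial_iQ(X))^2\mid X_{T^c}]$. Hence $\mathbb E_\gamma\delta(R_\gamma)^4\le3\delta^4$. Apply (6) to $R_\gamma$ with the test function $\cos(\cdot/u)$, and average over $\gamma$. Using Lemma 3(a) in the second step,
$$\mathbb Ee^{-|f(X_{T^c})|^2/(2u^2)}\le\mathbb Ee^{-|f(Y_{T^c})|^2/(2u^2)}+\frac{C\delta}u\le C\Big(\frac u{\sqrt s}\Big)^{1/(q-1)}+\frac{C\delta}u.$$
Applying this with $u+\sqrt\delta$ in place of $u$ gives, for all $u>0$,
$$\mathbb P(\tilde\sigma\le u)\le C(u/\sqrt s)^{1/(q-1)}+\vartheta,\qquad\vartheta=C(\delta/s)^{1/(2q-2)}+C\sqrt\delta.\tag{13}$$

Define $\Theta\ge0$ by $\tilde\sigma=s^{q/2}\Theta^{q-1}$. Lemma 4 and (13) give, for all $y>0$,
$$\mathbb P(\Theta\le y,\ \tilde\sigma>\delta)\le C\min\{y^2,\sqrt s\,y,1\}+C\min\{y^2,\vartheta\}.$$
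(The event is empty when $s^{q/2}y^{q-1}<\delta$, so the restriction in Lemma 4 is harmless.)

Put $b=4(1-\alpha)/(3-\alpha)$, and note that $0<b<4/3$. Integrate the last bound against $b\,y^{-b-1}dy$, splitting the first term at $\sqrt s$ and $1/\sqrt s$. This gives
$$\mathbb E[\Theta^{-b};\ \tilde\sigma>\delta]\le C\log(1/s)\,(s^{1-b/2}+s^{b/2})+C\vartheta^{1-b/2}.$$
We have $\tilde\sigma^{-\alpha}=s^{-1/2}\Theta^{-(1-\alpha)}$. Hölder's inequality with exponents $4/(1+\alpha)$ and $4/(3-\alpha)$ yields
$$\begin{aligned}\mathrm{II}&\le C\delta^{1+\alpha}s^{-(1-\alpha)/4}\,\mathbb E[\Theta^{-b};\ \tilde\sigma>\delta]^{(3-\alpha)/4}\\&\le C\delta^{1+\alpha}\Big\{\log(1/s)\,(s^{1-3b/4}+s^{b/4})+s^{-b/4}\vartheta^{1-b/2}\Big\}^{(3-\alpha)/4}.\end{aligned}$$
The first term in braces tends to $0$ with $s$. For fixed $s$, the second tends to $0$ with $\delta$. Also, $3/(2q-2)>\alpha$ in (12). We can therefore fix $s$, and then $\delta_0$, so that $\mathrm I+\mathrm{II}\le\frac12\delta^{1+\alpha}$. These choices do not involve $K$. This proves (11).

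### 5.3. Replacing the other coordinates

Now $s$ is fixed in terms of $q$, so we absorb it into $C$. Put
$$\mathcal E(h)=\mathbb Eh(Q(\gamma,X_{T^c}))-\mathbb Eh(Q(\gamma,Y_{T^c})).$$
We prove that every $1$-Lipschitz $h$ satisfies
$$|\mathcal E(h)|\le C_2\delta^{1+\alpha}.\tag{14}$$

Let $h_\varepsilon=h*\phi_\varepsilon$. Let $\varepsilon_*$ be the number of the form $2^l\delta$ in $[1,2)$. Write
$$h=(h-h_\delta)+\sum_{\varepsilon\in\{\delta,2\delta,\dots,\varepsilon_*/2\}}(h_\varepsilon-h_{2\varepsilon})+h_{\varepsilon_*}.$$
If $H'=h$, then $H-H*\phi_\varepsilon$ is a primitive of $h-h_\varepsilon$. It is bounded by $\varepsilon^2$, because $\phi$ is even.

*The last term.* Apply (4) with $(\gamma,X_{T^c})$ in place of $X$. By (3), this increases $\delta$ by at most a factor $C$. Hence $|\mathcal E(h_{\varepsilon_*})|\le C\delta^2$.

*The first term.* Lemma 3(b) and the bound $|h-h_\delta|\le\delta$ give
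$$|\mathbb E_\gamma(h-h_\delta)(Q(\gamma,z))|\le C\delta^{1+\alpha}\max\{|L(z)|,\delta\}^{-\alpha}.$$
Since $\alpha<2/(q-1)$, Lemma 4 gives $|\mathcal E(h-h_\delta)|\le C\delta^{1+\alpha}$.

*The middle terms.* Fix $\varepsilon\ge\delta$ and put $g=(h_\varepsilon-h_{2\varepsilon})/\varepsilon$. Then $\|g^{(k)}\|_\infty\le C\varepsilon^{-k}$ for $-1\le k\le4$, where $g^{(-1)}$ is a suitable primitive.

Take a smooth dyadic partition of unity $(\chi_u)$ on $\mathbb R^q$, indexed by $u\in\{\varepsilon,2\varepsilon,4\varepsilon,\dots\}$. Here $\chi_\varepsilon$ is supported in $\{|y|\le2\varepsilon\}$, the other $\chi_u$ are supported in $\{u/2\le|y|\le2u\}$, and $|\nabla^k\chi_u|\le Cu^{-k}$. Define
$$\Phi_u(y_0,y)=g(y_0)\chi_u(y),\qquad\Psi_u(p)=\mathbb E_\gamma\Phi_u(p(\gamma),\Pi p)\quad(p\in\mathcal H).$$
Then $\sum_u\Psi_u(p)=\mathbb E_\gamma g(p)$.

Let $\partial^k\Phi_u$ be any partial derivative of order $k\le4$, and let $w$ be a polynomial in $\gamma$ of degree at most $4q$. Then
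$$\big|\mathbb E_\gamma[\partial^k\Phi_u(p,\Pi p)\,w]\big|\le C\varepsilon^{-k}(\varepsilon/u)^\alpha\,\mathbf 1_{\{|\Pi p|\le2u\}}\|w\|_{L^2(\gamma)}.\tag{15}$$
For $u=\varepsilon$ this is immediate. For $u>\varepsilon$ it follows from Lemma 3(b), because $\Pi p$ does not depend on $\gamma$ and $\operatorname{Var}p\ge u^2/4$ whenever $\Pi p\in\operatorname{supp}\chi_u$.

We apply Lemma 2 to $\Psi_u$ and the $\mathcal H$-valued polynomial $P$, in the variables indexed by $T^c$. For $v\in\mathcal H$, write $v^{[0]}=v(\gamma)$ and $v^{[k]}=\langle v,e_k\rangle$. By the chain rule, (15) and hypercontractivity, we may take $M=C\varepsilon^{-4}(\varepsilon/u)^\alpha$. By Jensen's inequality and (3),
$$\sum_{i\notin T}m_i\mathbb E\|V_i\|^4\le C\delta^4,\qquad\sum_{i\notin T}m_i\mathbb E(V_i^{[k]})^4\le C\delta^4\quad(0\le k\le q).$$
The second-order expression in Lemma 2 equals
$$\sum_{k,l=0}^q\mathbb E\big[\partial_k\partial_l\Phi_u(P,L)\,S_{kl}\big],\qquad S_{kl}=\sum_{i\notin T}\kappa_iZ_i^tV_i^{[k]}V_i^{[l]},$$
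with $P$ and $L$ evaluated at $Z^t_{T^c}$. Lemma 1, applied to the hybrid $(\gamma,Z^t_{T^c})$, gives $\mathbb ES_{kl}^2\le C\delta^4$.

Given $Z^t_{T^c}$, the variable $S_{kl}$ is a polynomial in $\gamma$ of degree at most $2q$. By (15) and Cauchy–Schwarz, the second-order expression is at most $C\varepsilon^{-2}(\varepsilon/u)^\alpha\delta^2\sqrt{\pi_u}$ in absolute value, where
$$\pi_u=\sup_t\mathbb P(|L(Z^t_{T^c})|\le2u)\le\min\{1,Cu^{2/(q-1)}\}$$
by Lemma 4.

Put $a=\delta^2/\varepsilon^2$. We now have one bound from Lemma 2, and another from (15) with $k=0$ and $w=1$:
$$|\mathbb E\Psi_u(P(X_{T^c}))-\mathbb E\Psi_u(P(Y_{T^c}))|\le C(\varepsilon/u)^\alpha\min\{a\sqrt{\pi_u}+a^2,\ \pi_u\}.$$
Considering the cases $a\le\sqrt{\pi_u}$ and $a>\sqrt{\pi_u}$ shows that the minimum is at most $2a\sqrt{\pi_u}$. Since $0<\alpha<1/(q-1)$, the dyadic sum $\sum_uu^{-\alpha}\sqrt{\pi_u}$ is at most $C$. Thus
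$$|\mathcal E(h_\varepsilon-h_{2\varepsilon})|=\varepsilon|\mathcal E(g)|\le C\delta^2\varepsilon^{\alpha-1}.$$
As $\alpha<1$, the sum over dyadic $\varepsilon\ge\delta$ is at most $C\delta^{1+\alpha}$. This proves (14).

### 5.4. Conclusion

Take $K=\max\{2C_2,C_1\delta_0^{-\alpha}\}$. Then (11) and (14) give (10), which closes the induction.

Finally, an optimal $W_1$ coupling, Markov's inequality and Lemma 3(a) give
$$d_K\le W_1/\delta+\sup_x\mathbb P(|Q(Y)-x|\le\delta)\le C(\delta/\sigma)^{1/q}.$$
Theorem C is proved. ∎

## 6. Poisson chaos

### Proof of Theorem A

We use the following approximation result [MZ, Lemma 5.1], which rests on Zheng's martingale core [Z]. Add a uniform mark to the control space; this changes neither the laws nor $\mathcal J$. If $I_k^\eta(f)\in L^4$, there are symmetric step kernels $f^{(m)}$ such that:

- each $f^{(m)}$ is built on finitely many disjoint cells of measure at most $1$, and vanishes when two arguments lie in the same cell;
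- $I_k^\eta(f^{(m)}-f)\to0$ and $I_k^B(f^{(m)}-f)\to0$ in $L^4$;
- $\mathcal J(I_k^\eta(f^{(m)}-f))\to0$.

Apply this to each $f_k$ and pass to a common refinement of the cells. The map $\mathcal J^{1/4}$ is a seminorm, and $W_1,W_4,d_K$ are lower semicontinuous under weak convergence. So it suffices to treat such step kernels.

Let the cells be $A_i$, with $\lambda_i=\mu(A_i)\in(0,1]$. Put $X_i=(\eta(A_i)-\lambda_i)/\sqrt{\lambda_i}$ and $Y_i=B(A_i)/\sqrt{\lambda_i}$. Then $F=Q(X)$ and $G=Q(Y)$ for one multilinear $Q$ of degree at most $q$. For $z\in A_i$ we have $D_zF=\lambda_i^{-1/2}\partial_iQ(X)$. Since $m_i=3+1/\lambda_i\le4/\lambda_i$,
$$\delta^4\le4\sum_i\lambda_i^{-1}\mathbb E(\partial_iQ(X))^4=4\mathcal J.$$
Theorem C now gives the result. ∎

### Proof of Theorem B

We extend the perturbation example of [MZ, Proposition 1.7(b)], working on $\mathbb R_+$ with Lebesgue measure. In each example the variance stays between two positive constants, so it can be normalized at the end.

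Let $A=\sum_{k+l\le q}c_{kl}H_k(N_1)H_l(N_2)$ be nonconstant, where $H_k$ are the Hermite polynomials and $N_1,N_2$ are independent standard Gaussians. Let $g_1,g_2$ be the $L^2$-normalized indicators of two disjoint sets of measure $m\ge1$. Put
$$A_m=\sum c_{kl}\,I_k^\eta(g_1^{\otimes k})\,I_l^\eta(g_2^{\otimes l}).$$
Its Gaussian counterpart has the law of $A$.

The variables $P_k=I_k^\eta(g_i^{\otimes k})$ satisfy $P_{k+1}=(P_1-km^{-1/2})P_k-kP_{k-1}$, so their moments are bounded uniformly in $m$. Since $D_zP_k=kg_i(z)P_{k-1}$, we get $\mathcal J(A_m)=O(1/m)$. By Theorem A, $A_m\to A$ in $W_1$ and in $d_K$.

Take further disjoint sets $E_1,\dots,E_q$ of measure $\lambda\le1$. The variables $U_\lambda=\prod_k(\eta(E_k)-\lambda)$ and $U_\lambda'=\prod_kB(E_k)$ form a homogeneous pair, and
$$\mathcal J(U_\lambda)=q\lambda^q(1+3\lambda)^{q-1}.$$
The energy $\mathcal J$ is additive over functionals with disjoint supports.

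**Part 1.** Take $A=H_q(N_1)$, $m=\varepsilon^{-4}$ and $F=A_m+\varepsilon\lambda^{-q/4}U_\lambda$. Then $\mathcal J(F)\asymp\varepsilon^4$, uniformly in $\lambda$. Choose $M$ so that $\psi(x)=(|x|-M)_+$ satisfies $\|\psi(A)\|_4\le\varepsilon/4$.

Let $\lambda\to0$. The Gaussian perturbation tends to $0$ in $L^4$, so $\|\psi(G)\|_4\to\|\psi(A)\|_4$. On the other hand, all the counts $\eta(E_k)$ equal $1$ with probability $(\lambda e^{-\lambda})^q$. Restricting to this event gives $\liminf\|\psi(F)\|_4\ge\varepsilon$. Since $\psi$ is $1$-Lipschitz, $W_4(F,G)\ge\varepsilon/2$ for small $\lambda$.

**Parts 2 and 3.** Suppose that, for some $x_*$ and $\beta\in(0,1)$, as $y\to0$,
$$\mathbb P(A\le x_*+y)-\mathbb P(A\le x_*)=\ell(y)+o(|y|^\beta),\qquad\ell(y)=c_+y_+^\beta-c_-y_-^\beta,\tag{16}$$
with $c_+>0$ and $c_-\ge0$. The left side is then $O(|y|^\beta)$ on all of $\mathbb R$. Take $A$ independent of $U_1,U_1'$. By dominated convergence,
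$$\varepsilon^{-\beta}\big\{\mathbb P(A+\varepsilon U_1\le x_*+\varepsilon y)-\mathbb P(A+\varepsilon U_1'\le x_*+\varepsilon y)\big\}\longrightarrow\Lambda(y),$$
where $\Lambda(y)=\mathbb E\ell(y-U_1)-\mathbb E\ell(y-U_1')$ is continuous.

As $y\downarrow0$, the ratio $y^{-\beta}(\ell(y-u)-\ell(-u))$ is uniformly bounded and tends to $c_+\mathbf 1_{\{u=0\}}$. The variable $U_1$ has an atom at $0$, and $U_1'$ has none. Hence
$$y^{-\beta}(\Lambda(y)-\Lambda(0))\to c_+\mathbb P(U_1=0)>0,$$
so $\Lambda\not\equiv0$.

It follows that $d_K(A+\varepsilon U_1,A+\varepsilon U_1')\ge c\varepsilon^\beta$ for small $\varepsilon$. Since $W_1$ is the $L^1$ distance between distribution functions, Fatou's lemma also gives $W_1\ge c\varepsilon^{1+\beta}$. For $F=A_m+\varepsilon U_1$ with $m=m(\varepsilon)$ large, both lower bounds persist and $\mathcal J(F)\asymp\varepsilon^4$.

It remains to exhibit (16).

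- $A=N_1^q$ satisfies it with $x_*=0$ and $\beta=1/q$. This proves part 2.
- $A=H_q(N_1)$ lies in the $q$th chaos, and all critical points of $H_q$ are nondegenerate. So (16) holds at a local minimum value, with $\beta=1/2$.
- $A=\operatorname{Re}(N_1+iN_2)^q$ is harmonic and homogeneous, so it lies in the $q$th chaos. It is symmetric. For $q\ge3$ and a uniform angle $\theta$, polar coordinates give
$$\mathbb P(|A|\le y)=\mathbb E\big[1-e^{-(y/|\cos\theta|)^{2/q}/2}\big]\sim\tfrac12y^{2/q}\,\mathbb E|\cos\theta|^{-2/q}.$$
So (16) holds with $x_*=0$ and $\beta=2/q$.

The last two examples prove part 3. ∎

## 7. Gamma approximation: proof of Theorem D

In this section $C$ depends only on $\nu$. By [MZ, Proposition 2.3], $F$ is an $L^4$ limit of elements of the same chaos with bounded step kernels of finite-measure support, and their energies converge to $\mathcal J(F)$. After rescaling the approximants to variance $2\nu$, it suffices to prove (20) below for such kernels.

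Put $S=F+\nu$ and $\Gamma_0=\Gamma(F,F)/q$, where $\Gamma$ is the carré-du-champ. We have $\mathbb E\Gamma_0=2\nu=\mathbb E[2S]$. By [MZ, Theorem 1.1], the number $a=\|2S-\Gamma_0\|_2$ satisfies
$$a^2\le\Delta/3+j/6.\tag{17}$$
Define a measure $\mathsf M$ on pairs $(y,v)\in\mathbb R^2$ by
$$\mathsf M(\varphi)=\frac1{2q}\,\mathbb E\int\big[\varphi(S,D_zF)+\varphi(S+D_zF,-D_zF)\big]\mu(dz).$$
Then $\mathsf M(v^2)=2\nu$ and $\mathsf M(v^4)=j$.

By [DP2, Section 2], $2\Gamma(F,F)=\int(D_zF)^2\mu(dz)+\int(F(\eta)-F(\eta-\delta_z))^2\eta(dz)$. The Mecke formula and Malliavin integration by parts therefore give, for bounded $\varphi$ and Lipschitz $g$,
$$\mathsf M(v^2\varphi(y))=\mathbb E[\Gamma_0\varphi(S)],\qquad\mathbb E[Fg(S)]=\mathsf M\big(v\,(g(y+v)-g(y))\big).\tag{18}$$

Let $h\in C^2$ have $\|h'\|_\infty\le1$ and bounded $h''$. By [DP1, Theorem 2.1], the equation
$$2yg'(y)+(\nu-y)g(y)=h(y)-\mathbb Eh(\chi^2_\nu)$$
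has a $C^1$ solution on $\mathbb R$ with $\|g\|_\infty+\|g'\|_\infty\le C$ and $\operatorname{Lip}(g')\le C(1+\|h''\|_\infty)$. For $y\ne0$, differentiation gives $2yg''=h'+g+(y-\nu-2)g'$. Hence $|g''(y)|\le C(1+1/|y|)$.

The remainder $R=g(y+v)-g(y)-vg'(y)$ therefore satisfies
$$|R|\le C\min\big\{|v|,\ v^2(1+1/|y|),\ v^2(1+\|h''\|_\infty)\big\}.\tag{19}$$
For the middle bound, use the estimate on $g''$ if $|v|\le|y|/2$, and the first bound otherwise. By (18),
$$\mathbb Eh(S)-\mathbb Eh(\chi^2_\nu)=\mathbb E[(2S-\Gamma_0)g'(S)]-\mathsf M(vR).$$

Fix $u\in(0,1]$ and put
$$w(y)=\frac{u^2}{u^2+y^2},\qquad b=\mathsf M(v^2w(y)),\qquad r=a+\sqrt j+\frac{\sqrt{jb}}u.$$
On $\{|y|>u\}$ we have $1/|y|\le\sqrt{2w}/u$. By (19) and Cauchy–Schwarz, this region contributes at most $C(\sqrt j+\sqrt{jb}/u)$ to $\mathsf M(|vR|)$.

On $\{|y|\le u\}$ we have $w\ge1/2$, so this region contributes at most $Cb$. If $\|h''\|_\infty\le1/u$, it also contributes at most $C\sqrt{jb}/u$. Thus
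$$W_1(F,Z_\nu)\le C(r+b),\qquad\text{and}\qquad|\mathbb Eh(S)-\mathbb Eh(\chi^2_\nu)|\le Cr\ \text{ if }\|h''\|_\infty\le1/u.$$

The function $\psi=u\sqrt w$ satisfies $\|\psi'\|_\infty\le1$, $\|\psi''\|_\infty\le1/u$ and $|y|w(y)\le\psi(y)$. Put $\beta(u)=\mathbb E\psi(\chi^2_\nu)$. Then (18) and the last display give
$$b=\mathbb E[\Gamma_0w(S)]\le a+2\,\mathbb E\psi(S)\le2\beta(u)+Cr.$$
Absorbing the term $\sqrt{jb}/u$ gives $b\le C(\beta(u)+a+\sqrt j+j/u^2)$. With (17), we obtain
$$W_1(F,Z_\nu)\le C\big(|\Delta|^{1/2}+\sqrt j+j/u^2+\beta(u)\big)\qquad(0<u\le1).\tag{20}$$

Finally, $\beta(u)\le\mathbb E\min\{u,u^2/\chi^2_\nu\}$, and we choose $u$ as follows.

- If $\nu>2$, then $\beta(u)\le Cu^2$. Take $u=j^{1/4}$.
- If $\nu=2$, then $\beta(u)\le Cu^2\log(e/u)$. Take $u=(j/\log(e/j))^{1/4}$.
- If $\nu<2$, then $\beta(u)\le Cu^{1+\nu/2}$. Take $u=j^{2/(6+\nu)}$. ∎
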